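\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Separating Two Points with Disks and Axis-Aligned Segments\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \defn{point-separation} problem asks for the fewest obstacles, out of $n$ given ones, that block every path between two points in the plane. The known exact algorithms take at least quadratic time, even for unit disks. We solve the problem exactly in $O(n\log n)$ time for unit disks, which is optimal, and in near-linear time for arbitrary disks and for axis-aligned segments in general position. The same method gives faster additive $+1$ approximations for segments and polylines. We also show that giving weights to the unit disks, or letting collinear segments touch, makes the problem as hard as detecting directed $k$-cycles.
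\end{abstract}

\section{Introduction}

Let $s$ and $t$ be points in the plane, and let $\cC$ be a set of $n$ \defn{obstacles}. A subset of $\cC$ \defn{separates} $s$ and $t$ if every path from $s$ to $t$ meets one of its members. The \defn{$(s,t)$ point-separation problem} asks for a smallest such subset, whose size we call $\OPT$. For instance, if the obstacles are the ranges of sensors, it asks for the fewest sensors that detect anyone travelling from $s$ to $t$. Obstacles are unweighted unless we say otherwise.

Spalding-Jamieson and Naredla~\cite{SN} reduced the problem to all-pairs shortest paths in a two-sheeted ``homology cover'' of the plane. That approach cannot beat quadratic time, and they asked whether a truly subquadratic algorithm exists for disks, unit disks, or axis-aligned segments. We give near-linear algorithms in all three cases, assuming in the last that parallel segments are disjoint.

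\subsection{Prior Work}

Gibson, Kanade, and Varadarajan~\cite{GKV} gave an approximation algorithm for disks. Cabello and Giannopoulos~\cite{CG} solved the problem exactly in $O(n^3)$ time for general obstacles, and Cabello and Milinkovi\'c~\cite{CM} in $O(n^2\log^3n)$ time for unit disks. The best exact bounds we know for disks and axis-aligned segments are those of~\cite{SN}.

The closest later work is by Lynch and Spalding-Jamieson~\cite{LS}. They adapt Reif's divide and conquer for planar minimum cuts~\cite{Reif} to the homology cover. This gives Monte Carlo algorithms that return at most $\OPT+1$ obstacles, in $O(n^{3/2}\log^2n)$ time for disks and rectilinear polylines, and in $\widetilde O(n^{11/6})$ time for general polylines. They also reduce directed $k$-cycle detection to the exact problem for arbitrary segments and for rectilinear polylines.

We use a recursion in Reif's style as well. Our other starting point is the ratio of length to winding number of a closed curve. This ratio governs the min-max theorems for non-interfering paths of McDiarmid, Reed, Schrijver, and Shepherd~\cite{MRSS} and of Kobayashi and Otsuki~\cite{KO}, and it has been computed through negative-cycle detection~\cite{BGVT}. The ``$+1$'' part of Lemma~\ref{lem:round} is a variant of the uncrossing arguments in that line of work.

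\subsection{Results and Organization}

Table~\ref{tab} lists our running times. All of them come from one algorithm.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Obstacles} & \textbf{Output size} & \textbf{Old} & \textbf{New}\\
\midrule
Unit disks & $\OPT$ & $O(n^2\log n)$~\cite{SN} & $\Theta(n\log n)$\\
Disks & $\OPT$ & $O(n^2\log n)$~\cite{SN} & $O(n\log^6n)$ expected\\
Axis-aligned segments$^\dag$ & $\OPT$ & $O(n^2\log\log n)$~\cite{SN} & $O(n\log^3n)$\\
Rectilinear polylines & $\le\OPT+1$ & $O(n^{3/2}\log^2n)$~\cite{LS} & $O(n\log^3n)$\\
Segments, polylines & $\le\OPT+1$ & $\widetilde O(n^{11/6})$~\cite{LS} & $\widetilde O(n^{4/3})$\\
\bottomrule
\end{tabular}
\caption{Running times (Corollary~\ref{cor:main} and Theorem~\ref{thm:nlogn}). Polylines have $O(1)$ segments, and $\widetilde O$ hides logarithmic factors. $^\dag$The new bound assumes that no two parallel segments intersect.}
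\label{tab}
\end{table}

Section~\ref{sec:wind} shows that it suffices to find a closed walk that winds around \emph{any} number of times, using at most $\OPT$ steps per turn on average. Such a walk is a directed cycle in a time-expanded graph. That graph is too large, so Section~\ref{sec:alg} cuts it down to $O(1)$ times per obstacle, after which a depth-first search finds the cycle. Section~\ref{sec:lb} gives the lower bounds. The data structures are in Appendix~\ref{app}.

\section{Winding Numbers and Obstacles}\label{sec:wind}

An obstacle will be a connected union of at most $b$ compact convex sets of constant complexity. Here $b$ is a constant, on which all other constants may depend. We work in the real RAM. If one obstacle contains $s$ or $t$, or separates them, we return it, so assume that none does. We write $k^*=\OPT\ge2$. Infeasible instances are detected in Section~\ref{sec:locate}, and otherwise we assume that $k^*$ is finite.

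\subsection{Walks in the Cover}

Add a point at infinity to the plane, and remove $s$ and $t$. The map $z\mapsto\log\frac{z-t}{z-s}$ identifies the universal cover of this annulus with $\mathbb C$. We call the real part \defn{height} and the imaginary part \defn{angle}, and let $\tau$ be translation by $2\pi i$. An obstacle $\gamma$ has pairwise disjoint \defn{lifts} $\tau^j\hat\gamma$ for $j\in\mathbb Z$, each homeomorphic to $\gamma$. We choose $\hat\gamma$ to contain a point with angle in $[0,2\pi)$. The angle varies by less than $2\pi$ on a convex set avoiding $s$ and $t$, and so by less than $2\pi b$ on a lift. Hence $\hat\gamma$ can meet $\tau^j\hat\gamma'$ only if $|j|=O(1)$.

For $U\subseteq\cC$, let $\widetilde G[U]$ be the intersection graph of the lifts of $U$, and let $G_q[U]$ be its quotient by $\tau^q$. Then $G_2[U]$ is the intersection graph in the homology cover of~\cite{SN}. It has two \defn{antipodal} vertices $u^+,u^-$ for each $u\in U$. We write $d$ for graph distance.

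A \defn{walk} of length $L$ is a sequence of lifts $x_0,\dots,x_L$ in which consecutive ones intersect (they may be equal). It is \defn{closed} with \defn{winding} $j$ if $x_L=\tau^jx_0$, and \defn{odd} if moreover $j$ is odd. Odd closed walks correspond to walks between antipodal vertices of $G_2$. Reversing a closed walk negates its winding. Two closed walks through a common obstacle can be spliced, which adds their lengths and their windings. The bound on angles gives $|j|\le bL$.

\begin{fact}[\cite{CG,SN}]\label{fact:odd}
A set of obstacles separates $s$ and $t$ if and only if it contains an odd closed walk.
\end{fact}

The obstacles of any closed walk with nonzero winding also separate $s$ and $t$, since they contain a closed curve whose winding numbers around $s$ and $t$ differ. Such a walk therefore has length at least $k^*$. For the analysis, fix an optimal solution $C^*$.

\begin{lemma}\label{lem:simple}
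There is a simple closed polygonal curve $\Gamma$ separating $s$ and $t$ that consists of $k^*$ consecutive arcs, one in each obstacle of $C^*$.
\end{lemma}
\begin{proof}
A shortest odd closed walk in $C^*$ repeats no obstacle, since otherwise it splits into two shorter closed walks, one of them odd. Draw it as a polygonal curve with one arc per obstacle, and view this curve as a closed walk in the plane graph formed by its segments. While it repeats a vertex, split it there and keep the odd part. Each obstacle retains at most one arc. We end with a simple curve separating $s$ and $t$, which uses all of $C^*$ by optimality.
\end{proof}

The \defn{inside} of $\Gamma$ is the side containing $s$, and the \defn{outside} is the side containing $t$. A simple separating curve winds once, so $\Gamma$ gives a walk $(w_i)_{i\in\mathbb Z}$ in $C^*$ with $w_{i+k^*}=\tau w_i$. In $G_2$ this is a cycle of length $2k^*$. The distance between two of its vertices equals their distance along the cycle, because a shortcut would give an odd closed walk of length less than $k^*$.

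\subsection{From Many Turns to One}

The next fact is a simple relative of Hopf's chord theorem~\cite{Hopf}.

\begin{fact}\label{fact:chord}
Let $j\ge1$, and let $\kappa$ be a curve from a point $z$ to $\tau^jz$, repeated periodically. Then $\kappa$ meets $\tau\kappa$.
\end{fact}
\begin{proof}
Modulo $\tau^j$, the curve $\kappa$ goes once around a cylinder, so it meets every path between the two ends. The curve $\tau\kappa$ attains the maximum and minimum heights of $\kappa$. If it avoided $\kappa$, we could extend it from those two points to a path between the ends that avoids $\kappa$.
\end{proof}

Call $\cC$ \defn{non-piercing} if $\gamma\cap\gamma'$ and $\gamma\setminus\gamma'$ are path-connected or empty for all $\gamma,\gamma'\in\cC$. Disks are non-piercing. In a non-piercing family, a lift meets at most one lift of any other obstacle. Call $\cC$ \defn{bipartite} if its intersection graph in the plane is bipartite. In that case $k^*$ is even.

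Fix an integer $k\ge1$. A \defn{state} is a pair $(x,a)$ of a lift and an integer \defn{time}, where $(x,a)$ is identified with $(\tau x,a+k)$. The \defn{state graph} on a finite set of states has an arc from $(x,a)$ to $(y,a')$ whenever $x\cap y\ne\emptyset$ and $a<a'$, for some choice of representatives. A directed cycle is \defn{minimal} if no shorter directed cycle uses only its vertices.

\begin{lemma}\label{lem:round}
Given a minimal cycle of length $L$ in a state graph, we can find a separating set of at most $k+1$ obstacles in $O(L)$ time. The set has at most $k$ obstacles if $\cC$ is non-piercing, or if $\cC$ is bipartite and $k$ is even.
\end{lemma}
\begin{proof}
Unroll the cycle to a sequence $(x_i,a_i)_{i\in\mathbb Z}$ in which $x_i$ meets $x_{i+1}$ and the times strictly increase. Then $(x_{i+L},a_{i+L})=(\tau^jx_i,a_i+jk)$ for some $j\ge1$. If $j=1$, then $L\le k$, and we return the obstacles of the cycle. So let $j\ge2$.

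Suppose that some $x_i$ meets $\tau^rx_{i+1}$ with $r\neq0$. Then these two obstacles separate $s$ and $t$, and we return them. This cannot happen for non-piercing obstacles, and $2\le k$ if $k$ is even. If there is no such pair, we claim that
\begin{equation}\label{eq:same}
x_i\cap\tau x_h\ne\emptyset\quad\Longrightarrow\quad a_i=a_h+k.
\end{equation}
If the times differ, the state graph has an arc in some direction between the $i$th and $h$th states. By minimality, $h=i+\delta+mL$ with $\delta\in\{-1,0,1\}$ and $m\in\mathbb Z$. So $x_i$ meets $\tau^{1+mj}x_{i+\delta}$, and $1+mj\ne0$ because $j\ge2$. For $\delta=0$ this contradicts the disjointness of lifts, and for $\delta=\pm1$ it was just excluded. This proves~\eqref{eq:same}.

Apply Fact~\ref{fact:chord} to a curve through the $x_i$. Some $x_i$ meets some $\tau x_h$, and by~\eqref{eq:same} a linear scan over the times finds such a pair. Then $x_h,\dots,x_i,\tau x_h$ is a closed walk with winding $1$ and length $i-h+1\le k+1$. We return its obstacles. If $\cC$ is bipartite and this length is odd, then two consecutive lifts are equal. So for even $k$ there are at most $k$ obstacles.

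Finally, we show that $j\ge2$ is impossible for non-piercing obstacles. Let $x_i'=x_i\setminus\bigcup_h\tau x_h$. By~\eqref{eq:same}, at most one $\tau x_h$ meets $x_i$, so $x_i'$ is path-connected. Also by~\eqref{eq:same}, no $\tau x_h$ meets both $x_i$ and $x_{i+1}$, so $x_i'\cap x_{i+1}'\neq\emptyset$. Hence $\bigcup_ix_i'$ contains a $\tau^j$-periodic curve $\kappa$. But $\tau\kappa\subseteq\bigcup_h\tau x_h$ is disjoint from $\kappa$, contradicting Fact~\ref{fact:chord}.
\end{proof}

\begin{corollary}\label{cor:growth}
A closed walk of length $L$ and winding $j$ satisfies $L\ge|j|(k^*-2)$ and $|j|=O(L/k^*)$.
\end{corollary}
\begin{proof}
For $k^*=2$, use $|j|\le bL$. Otherwise let $k=k^*-2$, and suppose that $j\ge1$ and $L\le jk$. The states $(x_i,i)$ for $0\le i<L$ contain a directed cycle, and hence a minimal one. Lemma~\ref{lem:round} then gives $k^*\le k+1$, which is false. The second bound follows from the first.
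\end{proof}

\section{Algorithmic Results}\label{sec:alg}

The algorithm uses two subroutines, whose costs depend on the obstacle type.
\begin{itemize}
\item $B(N)$ is the time to compute a breadth-first search (BFS) forest of $G_q[U]$ with a prescribed first root, where $|U|=N$ and $q$ is a constant.
\item $T(N)$ is the time to store at most $N$ obstacles and process $N$ deletions and queries. A query $(\gamma,j)$ returns a stored $\gamma'$ such that $\hat\gamma$ meets $\tau^j\hat\gamma'$, if there is one. A list of at most $N$ possible query obstacles is known in advance.
\end{itemize}
We assume that $B(N)/N$ and $T(N)/N$ are nondecreasing, and that doubling $N$ changes them by at most a constant factor. Storing the unvisited vertices in $q$ deletion-only structures shows that $B(N)=O(T(N))$.

\begin{theorem}\label{thm:main}
A separating set of at most $\OPT+1$ obstacles can be found in $O(B(n)\log n+T(n)+n\log n)$ time. If $\cC$ is non-piercing or bipartite, the set is optimal.
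\end{theorem}

The proof takes the next three subsections. We will use one observation twice. By Corollary~\ref{cor:growth}, if a ball of radius $O(k^*)$ in $\widetilde G[U]$ contains $x$ and $\tau^jx$, then $|j|=O(1)$. So the ball contains $O(1)$ lifts of each obstacle, and one BFS in $G_q[U]$ computes it, for a large enough constant $q$.

\subsection{Locating an Optimal Solution}\label{sec:locate}

A pair $(U,v)$ with $v\in U\subseteq\cC$ is \defn{good} if $C^*\subseteq U$, and $U$ contains an odd closed walk of length at most $k^*+8$ through both $v$ and an obstacle of $C^*$. In particular, the pair is good if $C^*\subseteq U$ and $v$ meets $\bigcup C^*$. Our first goal is a short list of pairs that includes a good one.

Let $U$ be connected and contain an odd closed walk, and choose a \defn{pivot} $p\in U$. Let $f=d(p^+,\cdot)$ in $G_2[U]$, and let $p^+=q_0,\dots,q_\ell=p^-$ be a shortest path. Draw it as a closed polygonal curve $Q$ in the plane, starting in $p$, with $O(1)$ segments per obstacle. The \defn{lens} of $p$ is
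\[
\Lambda=\{u\in U: f(u^+)+f(u^-)\le\ell+4\}.
\]
By symmetry $f(u^-)=d(u^+,p^-)$. So $\Lambda$ consists of the obstacles on walks from $p^+$ to $p^-$ of length at most $\ell+4$, and it includes every obstacle that meets $Q$. An obstacle outside $\Lambda$ is on the \defn{$t$-side} if a generic path from it to $t$ crosses $Q$ an even number of times, and on the \defn{$s$-side} otherwise. Since $Q$ has odd winding, this definition is symmetric in $s$ and $t$.

Given $f$, all sides can be found in $O(|U|)$ time. Draw a spanning tree of $U$ inside the obstacles, with $O(1)$ segments per edge, and shift it by a generic infinitesimal vector. Find the side of the root directly, and propagate crossing parities along the tree. An obstacle $u$ meets the obstacle of $q_i$ only if $i$ is within $1$ of $f(u^+)$ or $f(u^-)$. So each tree edge takes $O(1)$ time.

\begin{lemma}\label{lem:side}
Suppose that $C^*\subseteq U$ and that $p$ is disjoint from $\bigcup C^*$. If $p$ is inside $\Gamma$, then every obstacle of $C^*\setminus\Lambda$ is on the $t$-side. If $p$ is outside $\Gamma$, then every such obstacle is on the $s$-side.
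\end{lemma}
\begin{proof}
By symmetry, let $p$ be inside. Take $w\in C^*\setminus\Lambda$ and a point $z$ on its arc of $\Gamma$. Index the cycle in $G_2$ so that $w_0$ and $w_{k^*}$ are the copies of $w$. Adding one point over each of $s$ and $t$ turns the double cover into a sphere, in which the preimage of $\Gamma$ is a simple closed curve. The two copies of $z$ cut it into halves
\[
H_1\subseteq w_0\cup\dots\cup w_{k^*},\qquad H_2\subseteq w_{k^*}\cup\dots\cup w_{2k^*}.
\]
Let $Q^+$ be the lift of $Q$ that runs from $p^+$ to $p^-$.

Suppose that $Q^+$ meets both halves. Then some $q_g$ meets $w_\alpha$ and some $q_h$ meets $w_\beta$, with $0\le\alpha\le k^*\le\beta\le2k^*$. The shorter part of the cycle between $w_\alpha$ and $w_\beta$ contains a copy of $w$, and its length is $d(w_\alpha,w_\beta)\le|g-h|+2$. Rerouting the path between $q_g$ and $q_h$ along this part adds at most $4$ to its length. So $w\in\Lambda$, a contradiction.

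Thus $Q^+$ misses one half, say $H_1$. Let $\eta$ be a generic simple path from $z$ to $t$ through the outside of $\Gamma$. The preimage of $\eta$, together with $H_1$, is a simple closed curve $\Delta$. The preimage of the inside of $\Gamma$ is connected, avoids $\Delta$, and contains both ends of $Q^+$. Hence $Q^+$ crosses $\Delta$ an even number of times. None of these crossings is on $H_1$, so they correspond one-to-one to the crossings of $Q$ with $\eta$. Therefore $w$ is on the $t$-side.
\end{proof}

Both sides of a recursive split must keep the lens, and the lens can be large. We control this duplication with marks.

\begin{lemma}\label{lem:locate}
In $O(B(n)\log n)$ time we can list pairs $(U,v)$ with $\sum|U|=O(n\log n)$, at least one of which is good.
\end{lemma}
\begin{proof}
An \defn{entry point} of $\gamma$ is the point closest to $s$ in a component of $\gamma\cap\overline{st}$. Each obstacle has $O(1)$ of them. A node of the recursion consists of a connected set $U$ and an open subsegment $I\subseteq\overline{st}$. Each obstacle of $U$ may carry an \defn{inner} mark, an \defn{outer} mark, or both. The roots are the components of $\cC$, unmarked, with $I$ the whole open segment. A node is processed as follows.
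\begin{enumerate}
\item If $U$ has no odd closed walk, or no entry point in $I$, stop.
\item If some $v\in U$ has both marks, output the pair $(U',v)$ described below, and stop.
\item Otherwise let $e$ be the median of the entry points of $U$ in $I$, and let $p$ be its obstacle. Output $(U,p)$, and use $p$ as the pivot to form two subproblems.
\begin{itemize}
\item The first has the $t$-side and $\Lambda$, with the part of $I$ after $e$. In it, $\Lambda$ receives inner marks.
\item The second has the $s$-side and $\Lambda$, with the part of $I$ before $e$. In it, $\Lambda$ receives outer marks.
\end{itemize}
Old marks are inherited. Each component of each subproblem becomes a child.
\end{enumerate}
In step 2, each mark of $v$ was given by an ancestor whose lens contains $v$. The BFS tree of that ancestor gives a walk from its $p^+$ through $v^+$ to its $p^-$, of length at most its $\ell+4$. Choose one such walk for each of the two marks. Let $U'$ consist of $U$ and the obstacles within $|U|+6$ steps of $v^+$ along these walks. We store all BFS trees, so $U'$ has size $O(|U|)$ and takes $O(|U|)$ time to form. If the instance is infeasible, all roots stop at step 1, and we report this.

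\emph{Cost.} The number of entry points in $I$ at least halves in each child, so the depth is $O(\log n)$. Follow the copies of one obstacle. An unmarked copy produces one unmarked copy or two singly marked ones. A singly marked copy produces one singly marked copy and at most one doubly marked copy. A doubly marked copy produces none. So each depth has at most four copies of each obstacle, and costs $O(B(n))$ time.

\emph{Correctness.} Call a node \defn{live} if the following hold.
\begin{itemize}
\item $C^*\subseteq U$, here and in every ancestor.
\item The endpoints of $I$ avoid $\bigcup C^*$. The one nearer $s$ is inside $\Gamma$, and the other is outside.
\item Every inner (outer) mark comes from a pivot that is disjoint from $\bigcup C^*$ and lies inside (outside) $\Gamma$.
\end{itemize}
One root is live. In a live node, $\Gamma$ meets $I$, so some obstacle of $C^*$ has an entry point in $I$. Thus step 1 does not apply. In step 3, either $p$ meets $\bigcup C^*$ and $(U,p)$ is good, or Lemma~\ref{lem:side} gives a live child. It remains to show that a live node outputs a good pair in step 2.

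This is clear if $v$ meets $\bigcup C^*$. Otherwise assume by symmetry that $v$ is outside $\Gamma$, and consider the walk for its inner mark. That walk starts and ends inside $\Gamma$. So it has a vertex $x$ before $v^+$ that meets some $w_\alpha$, and a vertex $y$ after $v^+$ that meets some $w_\beta$. Let $r=d(w_\alpha,w_\beta)\le k^*\le|U|$.

The ancestor contains $C^*$, so it has a walk of length $r+2$ from $x$ to $y$. Our walk is within $4$ of shortest, so its part from $x$ to $y$ has length at most $r+6$. This part therefore lies in $U'$. Now go from $w_\alpha$ to $x$, along this part to $y$, then to $w_\beta$, and along $C^*$ to the antipode of $w_\alpha$. The total length is at most $(r+8)+(k^*-r)=k^*+8$.
\end{proof}

For each listed pair, compute the length of a shortest odd closed walk in $U$ through $v$. Let $k_0$ be the least of these lengths. Then
\[
k^*\le k_0\le k^*+8.
\]

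\subsection{Merging the Candidates}

Next we discard the obstacles that lie on no near-optimal walk through $v$, and reduce the total size to $O(n)$. Let $R=10k_0+42$.

\begin{lemma}\label{lem:merge}
In $O(B(n)\log n+n\log n)$ time we can list pairs $(S,v)$ with $\sum|S|\le3n$ such that:
\begin{enumerate}
\item[(a)] some $S$ contains $C^*$;
\item[(b)] for every pair, each obstacle of $S$ lies on a closed walk in $S$ through $v$ with winding at least $10$ and length at most $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \defn{tour} of a pair $(U,v)$ from Lemma~\ref{lem:locate} is a closed walk in $U$ through $v$ with winding at least $2$ and length at most $2k_0+8$. Let $A$ be the set of obstacles on its tours. An obstacle is in $A$ exactly when it has lifts $x$ and $\tau^{-j}x$ with $j\ge2$ and $d(\hat v,x)+d(\hat v,\tau^{-j}x)\le2k_0+8$ in $\widetilde G[U]$. So one ball determines $A$. For a good pair, orient its odd closed walk to have positive winding and splice it with $C^*$. This is a tour, so $C^*\subseteq A$.

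Discard the empty sets $A$. Each remaining one is connected and separates $s$ and $t$. Bucket sort them by their first entry points along $\overline{st}$, and call the results $(A_1,v_1),(A_2,v_2),\dots$.

\emph{Claim: if $g\le l\le h$ and $A_g\cap A_h\ne\emptyset$, then some obstacle of $A_l$ meets some obstacle of $A_g\cup A_h$.} Suppose not. Then the first entry point of $A_l$ is strictly between those of $A_g$ and $A_h$. So $s$ can reach $A_g$, and through it all of $A_h$, while avoiding $A_l$. Also, $s$ can reach all of $A_l$ while avoiding $A_h$. Now move from $t$ towards $s$ until first hitting $A_l$ or $A_h$. In the first case we obtain an $s$--$t$ path avoiding $A_h$, and in the second case one avoiding $A_l$. Both are impossible, which proves the claim.

Partition the indices into consecutive groups. Let $i$ be the first ungrouped index. Choose $g\le i\le h$ with $A_g\cap A_h\ne\emptyset$ and $h$ as large as possible; the choice $g=h=i$ is allowed. Make $\{i,\dots,h\}$ a group, and output
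\[
S=A_g\cup A_i\cup A_{i+1}\cup\dots\cup A_h,\qquad v=v_g.
\]
Recording the last index at which each obstacle occurs makes this take linear time in $\sum|A_l|$. Property (a) is immediate.

For (b), let $u\in A_l\subseteq S$, and let $z\in A_g\cap A_h$. By the claim, some $y\in A_l$ meets some $y'\in A_g\cup A_h$. Take tours of $A_l$ through $u$ and through $y$. If $y'\in A_h$, add tours of $A_h$ through $y'$ and through $z$, and a tour of $A_g$ through $z$. Otherwise add three copies of a tour of $A_g$ through $y'$. Splice these five tours, stepping from $y$ to $y'$ and back. The result passes through $u$ and $v_g$, has winding at least $10$, and has length at most $5(2k_0+8)+2=R$.

Finally, suppose that an obstacle first occurs in some group. By the maximality of $h$, the next group extends at least to its last occurrence. So it occurs in at most two groups, which are consecutive. It follows that the extra set $A_g$ of a group belongs to that group or the previous one. Hence each obstacle is in at most three sets $S$.
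\end{proof}

\subsection{Searching the State Graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We process each pair $(S,v)$ from Lemma~\ref{lem:merge} with each integer $k\ge2$ in $[k_0-8,k_0]$. Note that $|k-k^*|\le8$.

\emph{Assigning times.} Compute the ball of radius $R$ around $\hat v$ in $\widetilde G[S]$. By property (b), for each obstacle of $S$ we can choose a lift $x$ and an integer $j_x\ge10$ with $d(\hat v,x)+d(x,\tau^{j_x}\hat v)\le R$. Define $\varphi(\tau^ix)=d(\hat v,x)+ik$ for all $i\in\mathbb Z$. We claim that there is a constant $c$ such that, for all lifts $x,y$ of obstacles in $S$,
\begin{equation}\label{eq:lip}
d(x,y)\le k^*\quad\Longrightarrow\quad\varphi(y)-\varphi(x)\le d(x,y)+c.
\end{equation}
After a translation, we may assume that $x$ is a chosen lift. Write $y=\tau^iy_0$, where $y_0$ is a chosen lift. The walk from $\hat v$ through $x$ and $y$ to $\tau^{i+j_{y_0}}\hat v$ is closed, and its length $L$ satisfies
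\[
L\le\varphi(x)+d(x,y)+R-\varphi(y)+ik,\qquad L\le2R+k^*=O(k^*).
\]
By Corollary~\ref{cor:growth}, both $j_{y_0}$ and $|i+j_{y_0}|$ are $O(1)$, so $|i|=O(1)$. The same corollary gives $L\ge(i+10)(k^*-2)$. Therefore
\[
\varphi(y)-\varphi(x)\le d(x,y)+\bigl(R-10(k^*-2)\bigr)+i(k-k^*+2)=d(x,y)+O(1),
\]
which proves~\eqref{eq:lip}.

Let $D$ be the state graph on all states $(x,a)$ with $x$ a lift of an obstacle in $S$ and $|a-\varphi(x)|\le c$. It has $O(|S|)$ vertices. Suppose that $k=k^*$ and $C^*\subseteq S$. For $0\le i\le k$, apply~\eqref{eq:lip} to $(w_0,w_i)$ and to $(w_i,w_k)$. Since $\varphi(w_k)=\varphi(w_0)+k$, we get $|\varphi(w_0)+i-\varphi(w_i)|\le c$. So the states $(w_i,\varphi(w_0)+i)$ form a directed cycle in $D$.

\emph{Finding a minimal cycle.} Represent each state as $(\hat\gamma,a)$, and keep one deletion-only structure for each value of $a$. By~\eqref{eq:lip}, an arc increases the time by at most $3c+1$. So $O(1)$ queries find an undeleted out-neighbour of a given state, or show that none exists.

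Maintain a directed path of undeleted states on a stack, and push any undeleted state whenever the stack is empty. Repeatedly look for an undeleted out-neighbour of the top state $\sigma$.
\begin{itemize}
\item If there is none, pop and delete $\sigma$.
\item If the one found is not on the stack, push it.
\item If the one found is on the stack, \emph{record} $\sigma$, then pop and delete it.
\end{itemize}
This takes $O(|S|)$ steps. If nothing is recorded, then $D$ is acyclic. Otherwise let $\sigma$ be the last recorded state, and let $D'$ be the graph just before its deletion. Then $D'$ has a cycle through $\sigma$. Moreover $D'-\sigma$ is acyclic, because only sinks were deleted afterwards. So a BFS from $\sigma$ in $D'$, using fresh structures, finds a shortest cycle of $D'$. This cycle is minimal, and we apply Lemma~\ref{lem:round} to it.

We return the smallest separating set found. The run with $k=k^*$ and $C^*\subseteq S$ gives the claimed size. Since $\sum|S|\le3n$, all runs together take $O(T(n)+n\log n)$ time.
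\end{proof}

\subsection{Restricted Obstacle Classes}

\begin{lemma}\label{lem:ds}
The subroutines can be implemented with the following costs.
\begin{center}
\begin{tabular}{lll}
\toprule
Obstacles & $B(N)$ & $T(N)$\\
\midrule
Unit disks & $O(N)$ & $O(N\log N)$\\
Disks (expected time) & $O(N\log^5N)$ & $O(N\log^5N)$\\
Rectilinear polylines & $O(N\log^2N)$ & $O(N\log^2N)$\\
Polylines & $\widetilde O(N^{4/3})$ & $\widetilde O(N^{4/3})$\\
\bottomrule
\end{tabular}
\end{center}
For unit disks this needs $O(n\log n)$ additional time over the whole algorithm, and the preprocessing may instead return an optimal solution directly.
\end{lemma}

The proof is in Appendix~\ref{app}. Disks are non-piercing, and axis-aligned segments are bipartite when parallel ones are disjoint. So Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:main}
Point-separation can be solved exactly in $O(n\log n)$ time for unit disks, in $O(n\log^6n)$ expected time for disks, and in $O(n\log^3n)$ time for axis-aligned segments of which no two parallel ones intersect. A solution of size at most $\OPT+1$ can be found in $O(n\log^3n)$ time for rectilinear polylines, and in $\widetilde O(n^{4/3})$ time for general polylines, each with $O(1)$ segments.
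\end{corollary}

The bound for disks also covers circles. Replace each circle by the side of it that avoids $s$ and $t$. An inversion centred at $s$ turns these regions into disks, and $s$ can then be replaced by a distant point.

\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:nlogn}
In the algebraic computation tree model, deciding whether $n$ unit disks separate two points takes $\Omega(n\log n)$ time.
\end{theorem}
\begin{proof}
Given reals $x_1,\dots,x_n$, place unit disks at the points $(x_i,0)$. Add $O(n)$ unit disks at spacing $2$ along the left, top, and right sides of $[0,2n+2]\times[0,6]$, including its corners. Let $s=(n+1,3)$ and $t=(n+1,-3)$. These points are separated exactly when the intervals $[x_i-1,x_i+1]$ cover $(1,2n+1)$. This holds exactly when the $x_i$ are a permutation of $2,4,\dots,2n$. The set of such inputs has $n!$ components, so Ben-Or's theorem~\cite{BenOr} gives a bound of $\Omega(\log n!-n)$.
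\end{proof}

We now explain the two restrictions in Corollary~\ref{cor:main}. A digraph is \defn{$k$-layered} if its vertices are partitioned into $V_0,\dots,V_{k-1}$ and every arc goes from some $V_i$ to $V_{i+1\bmod k}$. For fixed $k$, colour coding~\cite{AYZ} reduces directed $k$-cycle detection to this case. As in~\cite{SN,LS}, we wrap the layers around $s$.

\begin{theorem}\label{thm:hard}
Fix $k\ge4$. Detecting a $k$-cycle in a $k$-layered digraph with $m$ arcs reduces, in $\widetilde O(m)$ time, to each of the following:
\begin{enumerate}
\item[(a)] minimum-weight point-separation for $m$ unit disks with positive integer weights of size $O(m)$;
\item[(b)] unweighted point-separation for $O(m\log m)$ axis-aligned segments, where collinear segments may share an endpoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Delete isolated vertices. Number the vertices of each layer within $\{0,\dots,N-1\}$, where $N=2^\beta=O(m)$ and $\beta\ge1$.

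(a) Let $c_0,\dots,c_{k-1}$ be a regular polygon with side $2$ and centre $s$, and put $t$ far away. Let $e_i=(c_{i+1}-c_i)/2$ and $W=(k+2)N$. For an arc $(u,v)$ leaving $V_i$, create a unit disk of weight $W+v-u$ centred at $c_i+\varepsilon z$, where
\[
z\cdot e_{i-1}=u,\qquad z\cdot e_i=v+\tfrac12.
\]
Its squared centre distance to the disk of an arc $(u',v')$ leaving $V_{i+1}$ is $4+4\varepsilon(u'-v-\frac12)+O(\varepsilon^2N^2)$. Take $\varepsilon$ to be a small constant times $N^{-2}$. Then these two disks meet exactly when $u'\le v$. Disks of distinct non-consecutive layers are disjoint, and the ray from $s$ through $c_i$ meets only disks of layer $i$.

So a separating set uses every layer. If it has more than $k$ disks, its weight exceeds $(k+1)(W-N)>kW$. A set with one arc $(u_i,v_i)$ per layer separates exactly when $u_{i+1}\le v_i$ for all $i$, and its weight is $kW+\sum_i(v_i-u_{i+1})$. Hence weight at most $kW$ is achievable exactly when there is a $k$-cycle.

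(b) Number the arcs $1,\dots,m$, let $V_k$ be a copy of $V_0$, and let $H_i=(m+1)N^i$. Draw columns $0,\dots,k$ from left to right. In column $i$, vertex $v$ is a vertical segment spanning the $y$-coordinates $[vH_i+1,(v+1)H_i-1]$.

Arc number $e$, from $u\in V_i$ to $v\in V_{i+1}$, becomes a wire that leaves column $i$ at $y=uH_i+e$. It passes through stages $r=0,\dots,\beta-1$, with three segments in each stage. If bit $r$ of $v$ is $0$, the three segments are horizontal and collinear. Otherwise the middle one is vertical and rises by $2^rH_{i+1}$. Within a stage, higher wires rise further to the left, and every horizontal middle segment extends past all the rises on both sides.

The $y$-coordinates of different wires are distinct modulo $m+1$, and before stage $r$ they all lie in $(0,2^rH_{i+1})$. So two wires can meet only where their middle segments cross. The wire ends at $y=vH_{i+1}+uH_i+e$, which is on the segment of $v$.

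Put $s$ below this drawing and $t$ far away. Join each vertex of column $k$ to its copy in column $0$ by five segments going right, down, left, up, and right. Make these return wires nested and disjoint, let them pass below $s$, and attach them at half-integer $y$-coordinates.

Label every segment by its position around the loop, modulo $K=k(3\beta+1)+6$. In the cover the labels become integers. One turn changes them by $K$, and intersecting lifts have labels that differ by at most $1$. So $\OPT\ge K$, with equality exactly when some closed walk increases the label at every step. Crossing middle segments have equal labels, so such a walk cannot change wires except at a vertex. It therefore traces a $k$-cycle, and every $k$-cycle gives such a walk.
\end{proof}

Thus an $O(n^{2-\varepsilon})$-time algorithm for (a) or (b) would detect directed $k$-cycles in $\widetilde O(m^{2-\varepsilon})$ time for every fixed $k$. We know of no such algorithm. This is only conditional evidence of hardness, and other hypotheses of this kind, including the APSP hypothesis used in~\cite{SN}, have recently been refuted~\cite{AV}.

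\section{Conclusion}

The complexity of unweighted point-separation is now known exactly for unit disks. It is known up to logarithmic factors for disks and for axis-aligned segments in general position. We leave the following questions open.
\begin{itemize}
\item Can arbitrary disks be handled in $O(n\log n)$ time? Our bound is larger by a factor of $\log^5n$, and it is randomized.
\item Is there a near-linear algorithm for all pseudodisks of constant complexity? Lemma~\ref{lem:round} applies to them, and near-linear BFS in the plane is known~\cite{BJL}, but we have no fast deletion-only structure.
\item Can arbitrary segments be handled exactly in near-quadratic time? We do not improve the exact bounds of~\cite{SN} for them, or for general obstacles.
\end{itemize}

\appendix
\section{Data Structures in the Cover}\label{app}

Here we prove Lemma~\ref{lem:ds}. Except for unit disks, it suffices to bound $T(N)$.

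\subsection{Disks}

Invert about $s$. The disks remain disks, and the angle in the cover becomes, up to a sign and a shift, the polar angle about the image of $t$. Give each lift the lifted angle $\theta$ of its new centre. All its points have angles that differ from $\theta$ by less than $\pi/2$. So two lifts meet exactly when the planar disks meet and their values of $\theta$ differ by less than $\pi$.

Build a balanced tree on the values of $\theta$. At each node, keep a dynamic additively weighted nearest-neighbour structure for the disks below it, with weights equal to minus the radii. Such a structure takes $O(\log^4N)$ expected amortized time per insertion, deletion, or query~\cite{KMRSS,Liu}, and it finds a stored disk that meets a query disk. Each of our operations involves $O(\log N)$ nodes, so $T(N)=O(N\log^5N)$ in expectation.

\subsection{Segments and Polylines}

Following~\cite{SN}, cut the segments along the line through $s$ and $t$. Each resulting piece lies in a closed half-plane with $s$ and $t$ removed. This region is simply connected, so each lifted piece lies in a single lift of it. Two lifts meet exactly when they have pieces that lie in the same lifted half-plane and meet in the plane. It therefore suffices to keep $O(1)$ planar structures.

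For axis-aligned pieces, store the horizontal ones in a segment tree on their $x$-ranges, with a search tree on $y$ at each node. Store the vertical ones symmetrically. Use a priority search tree on each supporting line to detect collinear intersections. Each operation takes $O(\log^2N)$ time.

For general pieces, take the intersection graph of the stored pieces and the possible query pieces. Its edges can be covered by bicliques of total size $\widetilde O(N^{4/3})$, computable in $\widetilde O(N^{4/3})$ time~\cite{Chan}. Each side of each biclique keeps a list of its undeleted stored pieces. Each query piece scans its bicliques, and permanently skips any whose opposite list is empty. The total time is linear in $N$ plus the size of the cover.

\subsection{Unit Disks}

We use three known results.
\begin{enumerate}
\item[(i)] Given two sets of at most $N$ disks in the homology cover, we can decide in $O(N\log N)$ time which disks of the first set meet some disk of the second~\cite{SN}.
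\item[(ii)] Suppose that red and blue points are separated by an axis-parallel line and sorted along it. In linear time we can find, for each blue point, a red point within distance $2$ if there is one~\cite{CS}.
\item[(iii)] After $O(N\log N)$ preprocessing, $N$ points support deletions, and queries for a point within distance $2$ of a given point, in $O(\log N)$ amortized time each~\cite{EIK,WZ}.
\end{enumerate}

\emph{Preprocessing.} Sort the centres by each coordinate. Cover them greedily by disjoint vertical strips of width $1$, and likewise by horizontal strips. A \defn{cell} is an intersection of two such strips that contains a centre, and we identify it with its set of disks. Each cell is within distance $2$ of $O(1)$ cells, which we call \defn{nearby}. All disks of a cell contain its midpoint. Choose their lifts $\hat\gamma$ to share one lift of that point, so that each lifted cell is a clique.

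For a disk $\gamma$ and a nearby cell $F$, consider the integers $j$ such that $\hat\gamma$ meets $\tau^j\hat\gamma'$ for some $\gamma'\in F$. Two different values $j,j'$ give a closed walk of length $3$ and winding $j-j'$. This walk can be drawn as a triangle, so $|j-j'|=1$. We can therefore detect this situation with (i), applied to all nearby pairs of cells in $O(n\log n)$ total time. If it occurs, a linear scan finds the three disks. They are an optimal solution, because two convex sets that avoid $s$ and $t$ cannot separate them.

Otherwise there is at most one such value, which we call $j(\gamma,F)$. We compute it from the nearest centre in $F$, again in $O(n\log n)$ total time. From now on, the neighbours of $\hat\gamma$ among the lifts of $F$ are exactly the lifts $\tau^{j(\gamma,F)}\hat\gamma'$ of its planar neighbours $\gamma'\in F$.

\emph{Deletions and queries.} Keep structure (iii) for each cell. A query $(\gamma,j)$ consults the nearby cells $F$ with $j(\gamma,F)=j$. This gives $T(N)=O(N\log N)$.

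\emph{Breadth-first search.} We adapt the algorithm of~\cite{CS}. At each level, take every lifted cell that contains frontier vertices, and first add its own unvisited vertices to the next level. Then, for each other nearby cell $F$, split those frontier vertices into $O(1)$ classes by $j(\cdot,F)$. Apply (ii) to each class and the unvisited vertices in the corresponding lift of $F$. A lifted cell is a clique, so it contains frontier vertices on at most two levels. Each lifted cell thus takes part in $O(1)$ calls, and $B(N)=O(N)$ once the centres in each cell are sorted.

To supply the sorted orders, we bucket sort by the precomputed ranks. We do this once for all sets at each depth of the recursion in Lemma~\ref{lem:locate}, and once for each of the two lists of pairs. The total time is $O(n\log n)$. \qed

\end{document}
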